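\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sltwo}{\mathfrak{sl}_{2}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\qb}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}

\title[Colored Alexander invariants]{A short proof of the homological representation formula of colored Alexander invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
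\subjclass[2020]{Primary 57K16, Secondary 57K14, 20F36}
\keywords{Colored Alexander invariant, truncated Lawrence's representation, partial trace}

\begin{document}

\begin{abstract}
We give an elementary proof of Ito's formula, which expresses the colored Alexander invariant of a closed braid by the traces of truncated Lawrence's representations. The weights in the formula arise as ratios of eigenvalues of a single operator, and the homological representations are recognized by the $q$-binomial theorem.
\end{abstract}
\maketitle

\section{Introduction}

The Alexander polynomial of a closed braid is an alternating sum of traces on the exterior powers of the reduced Burau representation, up to a simple factor. Ito \cite[Theorem 5.3]{ito} extended this to the \emph{colored Alexander invariants} of Akutsu, Deguchi and Ohtsuki \cite{ado}. These are defined by a partial trace in a quantum $\sltwo$ representation at a $2N$-th root of unity. Ito's formula writes them as weighted sums of ordinary traces of \emph{truncated Lawrence's representations}.

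The formula has two ingredients. The spaces of highest weight vectors must be identified with homological representations, and the partial trace must be expressed by traces on these spaces. In \cite{ito} the first is deduced from Kohno's theorem \cite{koh,i1}. The second is obtained from a recursion for Clebsch--Gordan coefficients, a summation identity, and a reduction from $n$ strands to two. Kim \cite{kim} has given another proof, by graphical calculus of fusion trees for the unrolled quantum group. There the weights are supplied by the theory of modified dimensions of Geer, Patureau-Mirand and Turaev \cite{gpt}. Homological formulas of other kinds for the same invariants are due to Anghel \cite{an1,an2}.

In this paper we prove Ito's formula (Theorem \ref{theorem:main}) directly from the definitions of its two sides. We use neither Kohno's theorem, nor Clebsch--Gordan coefficients, nor modified dimensions. The only summation formula we need is the $q$-binomial theorem.

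The main point is Proposition \ref{prop:ptrace}. After an intertwiner is multiplied by
\[ Z=\sum_{k=0}^{N-1}F^{k}E^{N-1}F^{N-1-k}, \]
its partial trace becomes a fixed multiple of its ordinary trace on $\Ker E$. Only one term of $Z$ survives on a highest weight vector, so the eigenvalues of $Z$ can be read off, and their ratios are Ito's weights. The identification of $\Ker E$ with truncated Lawrence's representations, due to Ito \cite[Theorem 4.2]{ito}, is proved anew in Theorem \ref{theorem:key} by writing down coordinates in which both actions have the same matrices.

Several ideas come from earlier work. We construct $Z$ by the adjoint action, as one constructs elements of the Higman ideal of a Hopf algebra (see \cite{lq}), and its use here is close in spirit to the relation between modified traces and integrals found by Beliakova, Blanchet and Gainutdinov \cite{bbg}. Describing a highest weight vector by one of its tensor components follows \cite{jk,i1}. Our coordinates are algebraic imitations of Bigelow's pairing with noodles \cite{big}, and the division of multiforks by $q$-factorials appears in Martel's work \cite{mar}.

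We remark that the arXiv version of \cite{ito} has a misprint in the statement: the index $i+(N-1)j$ should be $i+Nj$. The latter is what is used in \cite[Example 5.4]{ito}, and it agrees with the statement in \cite{kim}. Example \ref{exam:two} shows that the correction is necessary.

\section{Quantum $\sltwo$ at a root of unity and colored Alexander invariant}
\label{sec:q}

\subsection{$q$-numbers}

Fix $N\geq 2$. For $a\in\C$ put $\zeta^{a}=\exp(\pi\sqrt{-1}\,a/N)$ and
\[ [a]=\frac{\zeta^{a}-\zeta^{-a}}{\zeta-\zeta^{-1}},\qquad [a;k]=[a][a-1]\cdots[a-k+1],\qquad [k]!=[k;k]. \]
We also use the polynomials
\[ \{k\}=1+s+\cdots+s^{k-1},\qquad \{k\}!=\{1\}\cdots\{k\},\qquad \qb{k}{j}=\frac{\{k\}!}{\{j\}!\,\{k-j\}!}. \]
Except in Section \ref{sec:law} they are evaluated at $s=\zeta^{2}$, where $\{k\}!=0$ if and only if $k\geq N$.

For operators with $BA=sAB$, the $q$-binomial theorem and its inverse read
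\begin{align}
(A+B)^{k}&=\sum_{j=0}^{k}\qb{k}{j}A^{j}B^{k-j},\label{eqn:bin}\\
B^{k}&=\sum_{j=0}^{k}(-1)^{j}s^{\binom{j}{2}}\qb{k}{j}A^{j}(A+B)^{k-j}.\label{eqn:inv}
\end{align}
(Substituting \eqref{eqn:bin} reduces \eqref{eqn:inv} to Gauss's formula $\sum_{j}(-1)^{j}s^{\binom{j}{2}}\qb{t}{j}=\prod_{j=0}^{t-1}(1-s^{j})=0$ for $t>0$.) At $s=\zeta^{2}$, \eqref{eqn:bin} gives $(A+B)^{N}=A^{N}+B^{N}$.

\subsection{Quantum representation}

The algebra $U_{\zeta}(\sltwo)$ has generators $E,F,K^{\pm1}$ and relations
\[ KE=sEK,\qquad KF=s^{-1}FK,\qquad EF-FE=\frac{K-K^{-1}}{\zeta-\zeta^{-1}}. \]
On a tensor product, $E$, $F$ and $K$ act as $E\otimes K+1\otimes E$, $F\otimes 1+K^{-1}\otimes F$ and $K\otimes K$. By induction on $k$ we have the usual formula
\begin{equation}\label{eqn:EF}
EF^{k}y=[k][\mu-k+1]F^{k-1}y\qquad\text{if } Ey=0,\ Ky=\zeta^{\mu}y.
\end{equation}

For $\lambda\in\C$, let $U$ be the module with basis $v_{0},\ldots,v_{N-1}$ and action
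\[ Kv_{i}=\zeta^{\lambda-2i}v_{i},\qquad Ev_{i}=v_{i-1},\qquad Fv_{i}=[i+1][\lambda-i]v_{i+1}\qquad(v_{-1}=v_{N}=0). \]
For $\lambda\notin\Z$ this is the module $U_{N}(\lambda)$ of \cite{ito}, in the basis denoted there by $\widehat{v}^{\lambda}_{i}$. The identity $(A+B)^{N}=A^{N}+B^{N}$ shows that
\begin{equation}\label{eqn:nil}
E^{N}=F^{N}=0\quad\text{on every tensor power of } U.
\end{equation}

The universal $R$-matrix, followed by the transposition and multiplied by $\zeta^{-\lambda^{2}/2}$, acts on $U\otimes U$ by
\begin{equation}\label{eqn:R}
\mathsf{R}(v_{i}\otimes v_{j})=\zeta^{-\lambda(i+j)}\sum_{l=0}^{i}\zeta^{2(i-l)(j+l)+\binom{l}{2}}\frac{(\zeta-\zeta^{-1})^{l}}{[l]!}\,F^{l}v_{j}\otimes v_{i-l}.
\end{equation}
Let $\mathsf{R}_{i}$ denote $\mathsf{R}$ acting on the $i$-th and $(i+1)$-st factors of $U^{\otimes n}$. The quantum representation $\varphi:B_{n}\to\GL(U^{\otimes n})$ is defined by $\varphi(\sigma_{i})=\mathsf{R}_{i}$, and it commutes with $E$, $F$ and $K$ \cite{mu,jk}.

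We give $v_{k_{1}}\otimes\cdots\otimes v_{k_{n}}$ the \emph{degree} $k_{1}+\cdots+k_{n}$. Let $Y=\Ker E\subset U^{\otimes n}$, and let $Y_{m}$ be its part of degree $m$. Since $\varphi$ preserves the degree, $Y=\bigoplus_{m}Y_{m}$ is a direct sum of representations of $B_{n}$.

\subsection{Colored Alexander invariant}

Write $U^{\otimes n}=U\otimes M$ with $M=U^{\otimes(n-1)}$, and let $h=K^{1-N}\in\End(M)$. The partial quantum trace is the linear map
\[ \tau:\End(U\otimes M)\to\End(U),\qquad \tau(A\otimes B)=\trace(hB)\,A. \]

\begin{definition}[\cite{ado,mu}, normalized as in \cite{ito}]
Let a knot $\mathcal{K}$ be the closure of $\beta\in B_{n}$, and let $e(\beta)$ be the exponent sum of $\beta$. The \emph{colored Alexander invariant} $\Phi^{N}_{\mathcal{K}}(\lambda)$ is given by
\begin{equation}\label{eqn:ca}
\zeta^{(N-1)\lambda e(\beta)}\,\tau(\varphi(\beta))=\Phi^{N}_{\mathcal{K}}(\lambda)\,\id.
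\end{equation}
\end{definition}

\section{Homological representations and their matrices}
\label{sec:hom}

\subsection{Lawrence's representation}
\label{sec:law}

We recall the construction from \cite{law} and \cite[Section 3]{i1}. Let $D_{n}$ be the disc $|z|\leq n+1$ with punctures $p_{j}=j$ $(1\leq j\leq n)$, and let $C_{n,m}$ be the space of $m$-element subsets of $D_{n}$. Its base point consists of points $d_{1},\ldots,d_{m}$, placed from left to right at the bottom of $\partial D_{n}$. The generator $\sigma_{i}$ acts as the clockwise half twist along $[p_{i},p_{i+1}]$.

Define the \emph{weight} of a generic path in $C_{n,m}$ as the following product. There is a factor $x$ each time a point passes above a puncture from left to right, and a factor $d$ each time a point passes above another point from left to right. Passages from right to left contribute $x^{-1}$ and $d^{-1}$. On loops, the weight is the homomorphism that sends a clockwise turn around a puncture to $x$ and a clockwise exchange of two points to $d$. Its kernel defines a covering $\widetilde{C}_{n,m}$. The locally finite homology $H^{lf}_{m}(\widetilde{C}_{n,m};\Z)$ is a $\Z[x^{\pm1},d^{\pm1}]$-module (for $m\leq1$, after extending scalars), and $B_{n}$ acts on it.

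A \emph{multifork} consists of disjoint oriented open arcs $T_{1},\ldots,T_{m}$ between punctures, called \emph{tines}, and a path from the base point to the cell $T_{1}\times\cdots\times T_{m}\subset C_{n,m}$, called the \emph{handle}. The handle selects a lift of the cell, and so a homology class. These classes obey three rules.
\begin{enumerate}
\item[(i)] Reversing a tine, or transposing two tines in the numbering, changes the sign.
\item[(ii)] Changing the handle while keeping its end point multiplies the class by the ratio of the new weight to the old. Extending the handle inside the cell changes nothing.
\item[(iii)] If a tine is pushed onto a puncture without meeting other tines, it breaks into two pieces, and the class is the sum of the two resulting classes.
\end{enumerate}
The first two hold by definition. For the third, take the boundary of the product of the swept triangle with the other tines.

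Let $\be=(e_{1},\ldots,e_{n-1})$ be non-negative integers with sum $m$. The \emph{standard multifork} $\bF_{\be}$ has $e_{j}$ parallel tines running along $[p_{j},p_{j+1}]$ from $p_{j}$ to $p_{j+1}$. They are numbered from left to right, and from top to bottom within a parallel family. The handle carries $d_{k}$ to $T_{k}$ from below and keeps the left-to-right order of the points, so it has weight $1$. (Other choices multiply $\bF_{\be}$ by a unit and do not affect the representations.) The classes $\bF_{\be}$ freely generate a $B_{n}$-invariant submodule $\mathcal{H}_{n,m}$, which is \emph{Lawrence's representation}.

Put $e_{0}=e_{n}=0$. When $i$ is given, we write $\bF(a,b,c)$ for $\bF_{\be}$ with $(e_{i-1},e_{i},e_{i+1})=(a,b,c)$, the other entries being fixed. The following calculation is standard (compare \cite[Appendix]{i2}), and we include it for completeness.

\begin{lemma}\label{lemma:matrix}
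With $s=-d$,
\begin{equation}\label{eqn:matrix}
\sigma_{i}\bF(a,b,c)=(-x)^{b}s^{\binom{b}{2}}\sum_{r=0}^{a}\sum_{u=0}^{c}x^{r}\qb{a}{r}\qb{c}{u}\,\bF(a-r,\,b+r+u,\,c-u).
\end{equation}
\end{lemma}

\begin{proof}
Choose the handle so that only the $b$ middle points enter the support of the twist. The twist reverses each of the $b$ middle tines and reverses their order, which gives the sign $(-1)^{b+\binom{b}{2}}$. Along the new handle these $b$ points pass above $p_{i}$, and each pair of them makes a clockwise half turn, which gives the weight $x^{b}d^{\binom{b}{2}}$. This is the factor in front of the sum.

The $a$ tines now run from $p_{i-1}$ to $p_{i+1}$ above $p_{i}$, and the $c$ tines run from $p_{i}$ to $p_{i+2}$ below $p_{i+1}$. Break the former at $p_{i}$ and the latter at $p_{i+1}$. A term of the resulting sum is a choice of $r$ of the $a$ points and $u$ of the $c$ points, which slide along their tines to the middle interval, keeping their order. They arrive at the upper left and the lower right of the $b$ points, respectively, which is the standard position.

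Each of the $r$ points passes above $p_{i}$ and contributes $x$. When it overtakes a point that stays behind, it passes above that point and transposes the numbering, so it contributes $-d=s$. The sum of these powers of $s$ over all choices of $r$ points counts subsets by inversions, and equals $\qb{a}{r}$. The $u$ points move to the left, below $p_{i+1}$ and below the points that they overtake. In the same way they give $\qb{c}{u}$, with no power of $x$.
\end{proof}

For $(a,b,c)=(0,3,2)$ the coefficients are $d^{3}x^{3}$, $d^{3}(1-d)x^{3}$ and $d^{3}x^{3}$, as in \cite[Example 3.1]{ito}.

\subsection{Truncation}

Now put $d=-\zeta^{2}$, so that $s=\zeta^{2}$. The span of those $\bF_{\be}$ having some $e_{j}\geq N$ is then invariant. Indeed, suppose that $\max(a,b,c)\geq N$, while a term of \eqref{eqn:matrix} has $a-r$, $b+r+u$ and $c-u$ all less than $N$. Then $b,r,u<N$. Hence either $a\geq N$ and $\qb{a}{r}=0$, or $c\geq N$ and $\qb{c}{u}=0$.

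\begin{definition}[\cite{ito}]
\emph{Truncated Lawrence's representation} $l^{N}_{n,m}$ is the action of $B_{n}$ on the quotient of $\mathcal{H}_{n,m}|_{d=-\zeta^{2}}$ by this span.
\end{definition}

The quotient has the basis $\bF_{\be}$, where $\be$ runs over
\[ \mathcal{E}_{m}=\{\be\in\{0,\ldots,N-1\}^{n-1}\mid e_{1}+\cdots+e_{n-1}=m\}. \]
In particular it is zero for $m>(n-1)(N-1)$. From now on we also put $x=\zeta^{-2\lambda}$.

\section{Truncated Lawrence's representation and highest weight vectors}
\label{sec:key}

Let $\varepsilon$ be the linear form on a tensor power of $U$ that takes the coefficient of $v_{0}\otimes\cdots\otimes v_{0}$. The only consequence of \eqref{eqn:R} that enters our calculation is
\begin{equation}\label{eqn:local}
\varepsilon\,(1\otimes E)^{k}\,\mathsf{R}=x^{k}\,\varepsilon\,(E\otimes K)^{k}\qquad(0\leq k<N).
\end{equation}
To see this, note that a term of \eqref{eqn:R} has first factor $v_{0}$ only if $j=l=0$. So both sides of \eqref{eqn:local} take the value $\zeta^{-\lambda k}$ on $v_{k}\otimes v_{0}$ and vanish on the other basis vectors.

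On $U^{\otimes n}$ we define
\[ E_{i}=1^{\otimes(i-1)}\otimes E\otimes K^{\otimes(n-i)},\qquad S_{i}=E_{i+1}+\cdots+E_{n}. \]
Thus $S_{i}$ is the action of $E$ on the last $n-i$ factors, $S_{0}=E$ and $S_{n}=0$. We have
\[ S_{i-1}=S_{i}+E_{i},\qquad E_{i}S_{i}=sS_{i}E_{i},\qquad S_{j}\mathsf{R}_{i}=\mathsf{R}_{i}S_{j}\quad(j\neq i). \]
For non-negative integers $\be=(e_{0},\ldots,e_{n})$, consider the linear form
\[ \phi_{\be}=\varepsilon\,S_{n}^{e_{n}}\cdots S_{1}^{e_{1}}S_{0}^{e_{0}}. \]
It vanishes outside degree $\sum_{j}e_{j}$. It is zero if $e_{n}>0$, and by \eqref{eqn:nil} it is zero if some $e_{j}\geq N$. For $\be\in\mathcal{E}_{m}$ we understand $e_{0}=e_{n}=0$, as before.

\begin{lemma}\label{lemma:basis}
The forms $\phi_{\be}$ $(\be\in\mathcal{E}_{m})$ are a basis of the dual of $Y_{m}$. In particular, $\dim Y=N^{n-1}$.
\end{lemma}

\begin{proof}
Let $e_{0},\ldots,e_{n-1}<N$ and $e_{n}=0$, and evaluate $\phi_{\be}$ on $v_{k_{0}}\otimes\cdots\otimes v_{k_{n-1}}$. Only $S_{0}$ acts on the first factor, so the value is zero if $k_{0}>e_{0}$. If $k_{0}=e_{0}$, only the term $E_{1}^{e_{0}}$ of $S_{0}^{e_{0}}$ contributes, and it multiplies the other factors by a non-zero scalar. Repeating this with the next factors, we see that the matrix of values is triangular in the lexicographic order, with non-zero diagonal. So these $N^{n}$ forms are coordinates on $U^{\otimes n}$. Composition with $E$ raises $e_{0}$ by one, hence $Y$ is defined by the vanishing of the coordinates with $e_{0}>0$.
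\end{proof}

\begin{theorem}\label{theorem:key}
The representation of $B_{n}$ on $Y_{m}$ is isomorphic to $l^{N}_{n,m}|_{x=\zeta^{-2\lambda},\,d=-\zeta^{2}}$.
\end{theorem}

\begin{proof}
Put $\bG_{\be}=\bF_{\be}/\prod_{j}\{e_{j}\}!$ for $\be\in\mathcal{E}_{m}$. By Lemma \ref{lemma:basis}, $y\mapsto\sum_{\be\in\mathcal{E}_{m}}\phi_{\be}(y)\bG_{\be}$ is a linear isomorphism. We check that it commutes with $\sigma_{i}$, displaying only the entries $(e_{i-1},e_{i},e_{i+1})$.

Move $\mathsf{R}_{i}$ past $S_{0},\ldots,S_{i-1}$, and apply \eqref{eqn:bin}, \eqref{eqn:local} and \eqref{eqn:inv} in turn. Here \eqref{eqn:local} is available because $S_{i+1},\ldots,S_{n}$ do not act on the first $i+1$ factors. We get
\begin{align*}
\phi(a,b,c)\,\mathsf{R}_{i}
&=\sum_{u}\qb{b}{u}\,\varepsilon\cdots S_{i+1}^{c+u}\,E_{i+1}^{b-u}\,\mathsf{R}_{i}\,S_{i-1}^{a}\cdots\\
&=\sum_{u}\qb{b}{u}x^{b-u}\,\varepsilon\cdots S_{i+1}^{c+u}\,E_{i}^{b-u}\,S_{i-1}^{a}\cdots\\
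&=\sum_{r+t+u=b}(-x)^{t}s^{\binom{t}{2}}x^{r}\frac{\{b\}!}{\{r\}!\,\{t\}!\,\{u\}!}\;\phi(a+r,\,t,\,c+u).
\end{align*}
A term whose index is not in $\mathcal{E}_{m}$ vanishes on $Y$, since it has $e_{0}>0$, or $e_{n}>0$, or some $e_{j}\geq N$. For every other term, \eqref{eqn:matrix} says that the coefficient of $\bG(a,b,c)$ in $\sigma_{i}\bG(a+r,t,c+u)$ is
\[ (-x)^{t}s^{\binom{t}{2}}x^{r}\qb{a+r}{r}\qb{c+u}{u}\frac{\{a\}!\,\{b\}!\,\{c\}!}{\{a+r\}!\,\{t\}!\,\{c+u\}!}
=(-x)^{t}s^{\binom{t}{2}}x^{r}\frac{\{b\}!}{\{r\}!\,\{t\}!\,\{u\}!}, \]
and $\bG(a,b,c)$ occurs in the image of no other basis vector. So the two matrices of $\sigma_{i}$ agree.
\end{proof}

\section{Partial trace and the homological representation formula}
\label{sec:formula}

We now compare $\tau$ with the ordinary trace on $Y$. Recall the element
\[ Z=\sum_{k=0}^{N-1}F^{k}E^{N-1}F^{N-1-k}\in U_{\zeta}(\sltwo). \]

\begin{proposition}\label{prop:ptrace}
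If $f\in\End(U^{\otimes n})$ preserves the degree and commutes with $E$ and $F$, then
\[ \tau(fZ)=\trace(f|_{Y})\,Z\quad\text{in }\End(U). \]
\end{proposition}

\begin{proof}
We first prove the same identity with $E^{N-1}$ in place of $Z$:
\begin{equation}\label{eqn:top}
\tau(fE^{N-1})=\trace(f|_{Y})\,E^{N-1}.
\end{equation}
Both sides lower the degree by $N-1$, so it is enough to evaluate them on $v_{N-1}$. Let $p:Y\to M$ take the component in $v_{0}\otimes M$, and define
\[ \iota:M\to Y,\qquad \iota(w)=E^{N-1}(v_{N-1}\otimes hw). \]
The image lies in $Y$ by \eqref{eqn:nil}. Only the term $(E\otimes K)^{N-1}$ of $E^{N-1}$ brings $v_{N-1}$ down to $v_{0}$, so $p\iota=K^{N-1}h=\id$. As $\dim Y=\dim M$, we have $\iota=p^{-1}$. By the definition of $\tau$, the left side of \eqref{eqn:top} sends $v_{N-1}$ to $\trace(pf\iota)\,v_{0}=\trace(f|_{Y})\,v_{0}$. This proves \eqref{eqn:top}.

Next let $D(g)=Fg-K^{-1}gKF$ be the adjoint action of $F$ on the linear endomorphisms of a module. On $U\otimes M$,
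\[ D(A\otimes B)=FA\otimes B-K^{-1}AKF\otimes K^{-1}BK+K^{-1}A\otimes D(B). \]
We have $\trace(hK^{-1}BK)=\trace(hB)$. Since $K^{N}$ commutes with $F$, we also have
\[ \trace(hD(B))=\trace\bigl((K^{1-N}F-KFK^{-N})B\bigr)=0. \]
Therefore $\tau D=D\tau$. Moreover $D(fg)=fD(g)$, because $f$ commutes with $F$ and $K$. So \eqref{eqn:top} remains true when $E^{N-1}$ is replaced by $D^{N-1}(E^{N-1})$.

Finally, if $g$ lowers the degree by $k$, then $D(g)=Fg-s^{-k}gF$. Write $L$ and $R$ for left and right multiplication by $F$. They commute, and $s$ is a primitive $N$-th root of unity, so
\[ D^{N-1}(E^{N-1})=\prod_{k=1}^{N-1}(L-s^{-k}R)\,(E^{N-1})=\sum_{k=0}^{N-1}L^{k}R^{N-1-k}\,(E^{N-1})=Z. \qedhere \]
\end{proof}

Ito's formula follows by dividing by $Z$.

\begin{theorem}[Ito]\label{theorem:main}
If a knot $\mathcal{K}$ is the closure of $\beta\in B_{n}$, then
\begin{equation}\label{eqn:main}
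\Phi^{N}_{\mathcal{K}}(\lambda)=\zeta^{(N-1)\lambda e(\beta)}\sum_{i=0}^{N-1}\frac{[\lambda;N-1]}{[n\lambda-2i;N-1]}\sum_{j=0}^{n-1}\trace l^{N}_{n,i+Nj}(\beta)\Big|_{x=\zeta^{-2\lambda},\,d=-\zeta^{2}}.
\end{equation}
This holds for every $\lambda\in\C$ at which the denominators are non-zero, and as a limit at the other values.
\end{theorem}

\begin{proof}
By continuity we may assume that $n\lambda\notin\Z$. Since $F^{N}=0$, we have $FZ=ZF$. If $Ey=0$ and $Ky=\zeta^{\mu}y$, then by \eqref{eqn:EF} the terms of $Z$ with $k>0$ kill $y$, and
\[ Zy=E^{N-1}F^{N-1}y=z(\mu)\,y,\qquad\text{where } z(\mu)=[N-1]!\,[\mu;N-1]. \]
The vectors $F^{k}v_{0}$ span $U$, so $Z$ acts on $U$ as $z(\lambda)$. Likewise $Z$ acts as $z(n\lambda-2m)\neq0$ on $\sum_{k}F^{k}Y_{m}$, which is a submodule of $U^{\otimes n}$ by \eqref{eqn:EF}.

These submodules span $U^{\otimes n}$. Indeed, the last display shows that $F^{N-1}$ is injective on $Y$. As $F^{N}=0$, the sum $Y+FY+\cdots+F^{N-1}Y$ is therefore direct, of dimension $N\dim Y=N^{n}$.

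Hence $Z$ is invertible on $U^{\otimes n}$ and commutes with $E$ and $F$. Proposition \ref{prop:ptrace} for $f=\varphi(\beta)Z^{-1}$ gives
\[ \tau(\varphi(\beta))=\sum_{m=0}^{(n-1)(N-1)}\frac{z(\lambda)}{z(n\lambda-2m)}\trace\bigl(\varphi(\beta)|_{Y_{m}}\bigr)\,\id. \]
By Theorem \ref{theorem:key} the traces are those of $l^{N}_{n,m}(\beta)$. Since $z(n\lambda-2m)$ depends only on $m$ modulo $N$, writing $m=i+Nj$ and using \eqref{eqn:ca} gives \eqref{eqn:main}.
\end{proof}

\begin{example}\label{exam:two}
Let $N=n=2$. By \eqref{eqn:matrix}, $l^{2}_{2,0}(\sigma_{1})=1$ and $l^{2}_{2,1}(\sigma_{1})=-x$, and the representations with $m\geq2$ are zero. The two weights in \eqref{eqn:main} are $\pm[\lambda]/[2\lambda]$. For $\beta=\sigma_{1}^{k}$ with $k$ odd, we obtain
\[ \Phi^{2}_{\mathcal{K}}(\lambda)=\zeta^{k\lambda}\frac{[\lambda]}{[2\lambda]}(1+x^{k})=\frac{x^{k/2}+x^{-k/2}}{x^{1/2}+x^{-1/2}}, \]
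the Alexander polynomial of the $(2,k)$-torus knot. With the misprinted index $i+(N-1)j$ the two contributions of $l^{2}_{2,1}$ would cancel, and the unknot $(k=1)$ would receive the value $1/(1+x)$ instead of $1$.
\end{example}

\end{document}
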